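\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,textwidth=5.8in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dz}[1]{\lvert #1\rvert_{\mathbb Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\title{Fourier Energy Strata at All Depths\\ and on the Quintic Time Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the cubic Schr\"odinger equation with small coupling $\delta$ on an irrational rectangular two-torus. If the initial spectrum lies in a rectangle, we prove that the Sobolev norm of the $j$th surrounding layer is at most $(C\delta+C\delta^2|t|)^j$, for every $j\ge1$ and $|t|\le c\delta^{-2}$. Both signs of the nonlinearity are allowed, and no bound on the solution is assumed. The torus must satisfy a Brjuno-type condition with exponent $1/3$, which holds for $\mathbb T_\pi\times\mathbb T_1$; on an arbitrary irrational torus, $C$ becomes $\delta^{-o(1)}$. This improves a theorem of Xie, which treats a fixed number of layers for $t\le T\delta^{-1}$. Geometric initial tails are included, as are strips on the time scale $\delta^{-1}$. We show that the ratio $\delta+\delta^2|t|$ is optimal throughout the time range and that, for strips, the exponent $1/3$ is optimal. The proof uses a convergent normal form in a space whose weight is adapted to the small divisors.
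\end{abstract}

\section{Introduction}
We determine the geometric rate at which energy decays across all Fourier layers for the equation
\begin{equation}\label{eq:nls}
 i\partial_tu=-(\alpha\partial_x^2+\partial_y^2)u+\lambda\delta|u|^2u,
 \qquad u(0)=u_0,\qquad\lambda=\pm1,
\end{equation}
on $(\mathbb R/2\pi\Z)^2$, where $\alpha>0$ is irrational and $0<\delta<1$. Let the spectrum of $u_0$ lie in a centered rectangle $B_0$, and let $B_j$ be its dilate by $2j+1$. Under an arithmetic condition satisfied by every Diophantine $\alpha$, we prove that
\begin{equation}\label{eq:intro}
 \|P_{B_{j-1}^c}u(t)\|_{H^s}\le\bigl(C\delta+C\delta^2|t|\bigr)^j
 \qquad(j\ge1,\ |t|\le c\delta^{-2})
\end{equation}
for small $\delta$. Neither the constants nor the threshold on $\delta$ depend on $j$.

Two difficulties arise. The $j$th layer is reached at order $j$ in $\delta$, so uniformity in $j$ requires control of arbitrarily long products of small divisors. Also, the resonant cubic dynamics act on the time scale $\delta^{-1}$, so a Gronwall comparison with an approximate solution cannot reach $\delta^{-2}$.

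The closest earlier result is due to Xie \cite[Theorem~2.3]{Xie}, whose layers we use. It gives the bound $C_N\delta^j$ in $H^1$ for $j\le N+1$, $t\le T\delta^{-1}$ and $\delta\le\delta_N$. It assumes a uniform $H^s$ bound on the solution, $s>2$, which is verified there for $\lambda=1$. Xie also exhibits a quintic resonance that leaves $B_0$, but does not decide whether the layer exponents or the time interval are sharp \cite[Section~5]{Xie}. That work refines the leakage estimate of Staffilani and Wilson \cite{SW}, who observed that resonances on an irrational rectangular torus split by coordinates.

Hrabski, Pan, Staffilani and Wilson \cite{HPSW} obtain localization for all times for a quasi-resonant truncation of \eqref{eq:nls}. Energy strata for wave equations go back to Gauckler, Hairer, Lubich and Weiss \cite{GHLW}. Bernier and Camps \cite{BC} prove long-time stability of most small solutions on non-rectangular tori whose cubic resonances are trivial. Transfer to high modes is constructed in \cite{CF} on the square torus and, over much longer times than ours, in \cite{GG} on irrational tori.

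Our contribution is to make the hierarchy uniform in the depth, to extend it from $\delta^{-1}$ to $\delta^{-2}$, and to remove the assumed solution bound. We also prove two converse statements. There is a fixed trigonometric polynomial for which the first layer reaches the size $\delta+\delta^2t$ by time $t$, for all $1\le t\le c\delta^{-2}$. Moreover, a constant uniform in $j$ is impossible on some irrational tori when geometric initial tails are allowed.

Several ingredients adapt known ideas. Counting small divisors in trees is the method of Siegel and Brjuno \cite{Siegel,Brjuno}; see \cite{GP} for Schr\"odinger equations. Weights that are constant across near resonances follow Bourgain \cite{Bourgain}, and we correct the weighted energy by a quartic term as in the $I$-method. The three-point argument in Lemma~\ref{lem:exc} is the classical one for integer points near a curve \cite{BS}. Our example of leakage uses drift along a null direction of the twist, a mechanism known from non-steep Hamiltonians \cite{Nekh}. For exchange through six-wave resonances in the quintic equation, see \cite{GT}.

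Section~\ref{sec:main} states the main theorem. Section~\ref{sec:nf} builds the weight and the normal form, and Section~\ref{sec:transfer} deduces the estimates. Section~\ref{sec:scope} states the converse results, which are proved in Appendices~\ref{app:time} and~\ref{app:arith}.

\section{Problem and main theorem}\label{sec:main}
\subsection{Equation and Fourier notation}
The equation on $\mathbb T_L\times\mathbb T_1$ becomes \eqref{eq:nls} with $\alpha=L^{-2}$ after rescaling space, $t$ and $\delta$ by constants. For $k=(m,n)\in\Z^2$ put $\omega_k=\alpha m^2+n^2$ and $\langle k\rangle=1+|m|+|n|$. We use normalized measure, identify a function with its Fourier coefficients, and write $P_S$ for the projection onto $S\subset\Z^2$. All our data have summable Fourier coefficients, and $u$ denotes the unique local solution in that class. The phase of a cubic interaction $k=k_1-k_2+k_3$ is
\begin{equation}\label{eq:phase}
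 \Omega=\omega_k-\omega_{k_1}+\omega_{k_2}-\omega_{k_3}
 =2\alpha(m_1-m_2)(m_3-m_2)+2(n_1-n_2)(n_3-n_2).
\end{equation}

\subsection{Fourier layers and the arithmetic condition}
Fix $M_0,N_0\ge1$. The \emph{rectangles} are
\[
 B_j=\{(m,n):|m|\le(2j+1)M_0,\ |n|\le(2j+1)N_0\},
\]
and the \emph{strips} are obtained by dropping one of the two inequalities. In each case $B_{-1}=\varnothing$ and $\Gamma_j=B_j\setminus B_{j-1}$.

Let $q_\nu$ be the denominators of the convergents of $\alpha$, and let $\dz{x}$ be the distance from $x$ to $\Z$. We use the standard fact that
\begin{equation}\label{eq:cf}
 \dz{\alpha a}>1/(2q_\nu)\qquad(a\in\Z,\ 0<|a|<q_\nu).
\end{equation}
Define
\[
 \cB(\delta)=\sum_\nu\frac{\log q_\nu}{q_\nu^{1/3}}\,L_\nu,
 \qquad L_\nu=\log\min\{q_{\nu+1},\delta^{-1}\}.
\]
The $q_\nu$ grow at least geometrically, so $e^{\cB(\delta)}=\delta^{-o(1)}$ as $\delta\to0$, by dominated convergence. The function $\cB$ is bounded exactly when
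\begin{equation}\label{eq:B}
 \sum_\nu\frac{\log q_\nu\,\log q_{\nu+1}}{q_\nu^{1/3}}<\infty .
\end{equation}
This holds if $\log q_{\nu+1}=O(q_\nu^\gamma)$ for some $\gamma<1/3$. In particular it holds for $\mathbb T_\pi\times\mathbb T_1$, because $\pi^2$ has finite irrationality exponent \cite{RV}.

\subsection{Main theorem}
\begin{theorem}[Strata at all depths]\label{thm:main}
Fix an irrational $\alpha>0$, the regions $B_j$, and numbers $s>1/2$, $R>0$. Suppose that $0\le\eta<1$ and
\begin{equation}\label{eq:data}
 \|P_{\Gamma_j}u_0\|_{H^s}\le R\eta^j\qquad(j\ge0),
\end{equation}
where $0^0=1$. The constants below are independent of $u_0,\lambda,\delta,\eta,t$ and $j$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For rectangles there is $C$ with the following property. If
\[
 \varrho:=Ce^{C\cB(\delta)}\bigl(\eta+\delta+\delta^2|t|\bigr)\le1,
\]
then the solution exists up to time $t$, and
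\begin{equation}\label{eq:main}
 \|P_{B_{j-1}^c}u(t)\|_{H^s}\le\varrho^{\,j}\qquad\text{for all }j\ge1 .
\end{equation}
\item For strips and any $T>0$, the same statement holds for $|t|\le T\delta^{-1}$, with $C$ depending on $T$.
\item For rectangles, $\eta=0$, $N\ge1$ and $0<\vartheta<1$, there is $C_{N,\vartheta}$ such that, for $\delta\le1/C_{N,\vartheta}$,
\[
 \|P_{B_{j-1}^c}u(t)\|_{H^s}\le C_{N,\vartheta}(\delta+\delta^2|t|)^j
 \qquad(1\le j\le N,\ |t|\le\delta^{-2+\vartheta}).
\]
\end{enumerate}
\end{theorem}

Under \eqref{eq:B} the factor $e^{C\cB(\delta)}$ is bounded, and (i) gives \eqref{eq:intro}. With $s=1$, parts (i) and (ii) then contain the three parts of \cite[Theorem~2.3]{Xie}. The tail parameter there is our $\eta^2$; when it is not small, the fixed-depth estimate amounts to an $H^1$ bound. Part (iii) shows that at fixed depth there is no arithmetic loss on any irrational torus.

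\section{Adapted weights and a convergent normal form}\label{sec:nf}
\subsection{The weight in one coordinate}
Fix $M\ge1$, and let $j(m)$ be the least integer $j\ge0$ with $|m|\le(2j+1)M$. A \emph{monomial} is a relation $m=\sum_i\epsilon_im_i$ between integers, with $2p+1\ge3$ inputs and signs $\epsilon_i=\pm1$ of sum one. Choose an input $m_*$ whose layer $J=j(m_*)$ is maximal. The \emph{defect} and the \emph{reach} of the monomial are
\[
 a=m^2-\sum_i\epsilon_im_i^2,\qquad r=p+\sum_{i\ne*}j(m_i).
\]
The triangle inequality gives
\begin{equation}\label{eq:basic}
 \sum_{i\ne*}|m_i|\le2Mr,\qquad j(m)\le J+r,\qquad |a|\le18M^2(J+r)^2 .
\end{equation}
We call the monomial \emph{tight} if $j(m)=J+r$. As in \cite[Proposition~3.5]{Xie}, a tight monomial has $a\ne0$. Indeed, for $p=1$ the equation $a=0$ forces $m$ to equal an input. For $p\ge2$ at least two signs are negative, so $\sum_{\epsilon_i=1}|m_i|\le(2(J+r)-1)M<|m|$, and $a>0$.

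A \emph{tree} is a finite rooted ordered ternary tree with integer labels such that $m_v=m_{v_1}-m_{v_2}+m_{v_3}$ at each node, that is, at each internal vertex. We write $a_v$ for the defect of the monomial that expresses $m_v$ through the leaves below $v$.

\begin{proposition}[Adapted weight]\label{prop:weight}
Let $0<\epsilon\le1/4$. There are $C,\rho_0>0$, depending on $\alpha,M,\epsilon$, and a number $0\le\beta=\beta(\delta)\le C\cB(\delta)$ with the following property. For $\delta\le\rho\le\min\{\rho_0,e^{-2\beta}\}$ there is a weight $W(m)$, which is a nondecreasing function of $j(m)$, such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item $\rho^{-j(m)}\le W(m)\le(e^\beta/\rho)^{j(m)}\le\rho^{-3j(m)/2}$.
\item Every tree with $p$ nodes, root $m$ and leaves $m_i$ satisfies
\[
 W(m)\prod_{v}\min\{\rho^{-1},\dz{\alpha a_v}^{-1}\}\le(Ce^\beta/\rho)^p\prod_iW(m_i).
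\]
\item Consider a cubic monomial with $j=j(m)\ge J$ and $a\ne0$. Suppose that $d=\max\{\dz{\alpha a},\delta\}\le\sqrt\rho$. Then
\begin{align}
 &W(m)\le d\,W(m_1)W(m_2)W(m_3),\qquad\text{or}\label{eq:altA}\\
 &W(m)=W(m_*),\qquad r\le\epsilon j,\qquad d\ge\rho^{\epsilon j}.\label{eq:altB}
\end{align}
\end{enumerate}
\end{proposition}

Property (b) gives convergence of the normal form. Property (c) controls the cubic terms that remain in it. To obtain both, we slow the growth of $\log W$ near the frequencies at which small divisors can occur. We first show that these frequencies are sparse.

\subsection{Exceptional frequencies}
Let $q=q_\nu$, $Q=Q_\nu=\lfloor c_0q^{1/3}\rfloor$ and $D=8M^2$. The constant $c_0>0$ is small in terms of $M$, and we consider only $\nu\ge\nu_0$, with $\nu_0$ large in terms of $\alpha,M,\epsilon$. For $1\le S\le2Q$, call $\mu\in\Z$ \emph{$S$-exceptional} if some integer $a$ with $\dz{\alpha a}\le q^{-3/2}$ satisfies one of the conditions
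\begin{align}
 |a-2\mu\ell|&\le DS|\ell| &&\text{for some integer $\ell$ with }0<|\ell|\le DS,\label{eq:lin}\\
 |2a-x^2|&\le(DS)^2 &&\text{for some integer $x$ with }|x-2\mu|\le DS.\label{eq:quad}
\end{align}
This set of integers is symmetric about zero.

\begin{lemma}\label{lem:exc}
\textup{(1)} Suppose a monomial is tight, or is cubic with $a\ne0$. If $r\le S$ and $\dz{\alpha a}\le q^{-3/2}$, then $m_*$ is $S$-exceptional.

\textup{(2)} The $S$-exceptional integers in an interval of length $6MQ$ are covered by three intervals of length $CS$.
\end{lemma}
\begin{proof}
(1) Write $m=\epsilon_*m_*+\ell$, so that $|\ell|\le2Mr$. If $\epsilon_*=-1$, put $x=2m_*-\ell$. Then $2a=x^2+\ell^2-2\sum_{i\ne*}\epsilon_im_i^2$, which gives \eqref{eq:quad}. If $\epsilon_*=1$, then $|a-2m_*\ell|\le8M^2r^2$. Tightness implies $|\ell|>(2r-2)M$, hence $|\ell|\ge r$, and \eqref{eq:lin} follows. In the cubic case it follows from $a=2(m_*-m_2)\ell\ne0$.

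(2) If $c_0$ is small, \eqref{eq:cf} shows that an integer $e$ with $|e|\le CQ^3$ and $\dz{\alpha e}\le CQq^{-3/2}$ is zero. For two solutions $(\mu,\ell,a)$ and $(\mu',\ell',a')$ of \eqref{eq:lin} in the interval, take $e=\ell'a-\ell a'$. It satisfies
\[
 |e-2\ell\ell'(\mu-\mu')|\le2DS|\ell\ell'|.
\]
Hence $e=0$ and $|\mu-\mu'|\le DS$. For three solutions of \eqref{eq:quad} with $x_1<x_2<x_3$, take
\[
 e=2a_1(x_3-x_2)-2a_2(x_3-x_1)+2a_3(x_2-x_1).
\]
This differs from $(x_2-x_1)(x_3-x_2)(x_3-x_1)$ by at most $2(DS)^2(x_3-x_1)$. Again $e=0$, so $(x_2-x_1)(x_3-x_2)\le2(DS)^2$. Every $x$ that occurs is therefore within $2DS$ of the smallest or the largest one.
\end{proof}

Put $\gamma(i)=0$ for $0\le i<Q$. For $i\ge Q$ put
\[
 \gamma(i)=\sum_{S}\frac2S\,
 \mathbf 1\{0\le i-j(\mu)<S\text{ for some $S$-exceptional }\mu\},
\]
where $S$ runs over the powers of two in $[1,2Q]$. For a monomial as in Lemma~\ref{lem:exc}(1), the term with $r\le S<2r$ gives
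\begin{equation}\label{eq:gamma}
 \gamma(i)\ge1/r\quad(J\le i<J+r)\qquad\text{if }r\le Q\le J .
\end{equation}
By Lemma~\ref{lem:exc}(2), the sum of $\gamma$ over any $Q$ consecutive integers is at most $K:=C\log q$, and we may assume $K\ge1$. Set $\kappa=4K/Q$ and define
\[
 g(0)=0,\qquad g(i+1)=\min\{4K,\ g(i)+\kappa-\gamma(i)\}.
\]
Then $g(i)=\kappa i$ for $i\le Q$. For $i\ge Q$, let $i_0\le i$ be the last index with $g(i_0)=4K$. We obtain
\[
 4K\ge g(i)\ge4K+\kappa(i-i_0)-K\bigl(1+(i-i_0)/Q\bigr)\ge3K .
\]
Consequently, for nonnegative integers $J,x$,
\begin{equation}\label{eq:g}
 g(J)+g(x)-g(J+x)\ge
 \begin{cases}
 \sum_{J\le i<J+x}\gamma(i),&x\le Q,\\
 K,&J\ge Q,\ x\ge Q/2 .
 \end{cases}
\end{equation}
In particular $g$ is subadditive.

\subsection{Proof of Proposition~\ref{prop:weight}}
We restore the index $\nu$, write $\sigma=\log(1/\rho)$, and define
\[
 \beta=48\sum_{\nu\ge\nu_0}L_\nu\kappa_\nu,\qquad
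 F(j)=\sigma j+48\sum_{\nu\ge\nu_0}L_\nu g_\nu(j),\qquad
 \Phi(j)=\max_{i\le j}F(i).
\]
Then $\beta\le C\cB(\delta)$, and $\beta\le\sigma/2$ by the assumption on $\rho$. Both $F$ and $\Phi$ are subadditive, with $F(1)=\Phi(1)=\sigma+\beta$. Thus $W(m)=e^{\Phi(j(m))}$ satisfies (a). The \emph{surplus} of a cubic monomial with layers $j_1,j_2,j_3$ and output layer $j$ is
\[
 \fs=\Phi(j_1)+\Phi(j_2)+\Phi(j_3)+\Phi(1)-\Phi(j).
\]

\smallskip\noindent\emph{Proof of \textup{(b)}.}
Each node $v$ forms a cubic monomial with its children. If this monomial is not tight, put $c_\nu(v)=1$. If it is tight, put
\[
 G_\nu(v)=g_\nu(j_1)+g_\nu(j_2)+g_\nu(j_3)+g_\nu(1)-g_\nu(j)\ge0,
 \qquad c_\nu(v)=\min\{1,G_\nu(v)\}.
\]
The numbers $\theta_\nu=\min\{\sigma,2\log q_{\nu+1}\}-\min\{\sigma,2\log q_\nu\}$ satisfy $\sum_\nu\theta_\nu\le\sigma$. Since $\rho\ge\delta$, they also satisfy $\theta_\nu\le2L_\nu$. If $v$ is not tight, or if $\Phi(j)=\Phi(j-1)$, subadditivity gives $\fs(v)\ge\sigma$. Otherwise $\Phi(j)=F(j)$, and $\fs(v)\ge48\sum_\nu L_\nu G_\nu(v)$. In every case
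\begin{equation}\label{eq:surplus}
 \fs(v)\ge\sum_{\nu\ge\nu_0}\theta_\nu c_\nu(v).
\end{equation}

Fix $\nu$, and call a node \emph{singular} if $\dz{\alpha a_v}<q_\nu^{-2}$. The \emph{piece} of a singular node $v$ consists of $v$ and the nodes below it that are reached without meeting another singular node. Distinct pieces are disjoint. We claim that $\sum c_\nu\ge1$ on each piece.

We may assume that all nodes of the piece are tight. The piece then defines a tight monomial whose inputs are leaves or singular nodes. Let $a,J,r$ refer to this monomial. Its defect is $a_v$ minus a signed sum of the defects of its singular inputs. Therefore
\begin{equation}\label{eq:piece}
 \dz{\alpha a}\le(2r+2)q^{-2}\le q^{-3/2}\qquad\text{if }r\le2Q.
\end{equation}
The sum $G$ of the $G_\nu$ over the piece telescopes. Subadditivity gives $G\ge g(J)+g(r)-g(J+r)$. Suppose $J\ge Q$. Then $G\ge1$ by \eqref{eq:g} if $r\ge Q/2$, and by \eqref{eq:piece}, \eqref{eq:gamma} and \eqref{eq:g} otherwise. Suppose $J<Q$. Then all inputs lie in the range where $g$ is linear, so $G=\kappa(J+r)-g(J+r)$. This is at least $4K$ if $J+r\ge2Q$. The case $J+r<2Q$ cannot occur: \eqref{eq:basic} would give $0<|a|<q$, and \eqref{eq:piece} would contradict \eqref{eq:cf}. Thus $G\ge1$, which proves the claim.

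Summing \eqref{eq:surplus} over the tree now yields
\[
 \sum_v\fs(v)\ge\sum_v\sum_{\nu\ge\nu_0}\theta_\nu\mathbf 1\{\dz{\alpha a_v}<q_\nu^{-2}\}
 \ge\sum_v\Bigl(\min\{\sigma,-\log\dz{\alpha a_v}\}-2\log q_{\nu_0}\Bigr).
\]
The left side equals $p(\sigma+\beta)+\sum_i\log W(m_i)-\log W(m)$. This proves (b).

\smallskip\noindent\emph{Proof of \textup{(c)}.}
Take $\sqrt{\rho_0}<q_{\nu_0}^{-2}$. Let $\nu\ge\nu_0$ be the largest index with $\dz{\alpha a}<q_\nu^{-2}$, and drop it from the notation. Then $d\ge e^{-2L}$ and $|a|\ge q$. Since $J+r\le3j+1$, \eqref{eq:basic} gives $j\ge c\sqrt q$. For large $\nu_0$ it follows that $Q\le\epsilon j$, and then $J\ge(j-1)/3\ge Q$.

Suppose first that $\sigma r<32L$. From $\sigma\ge2\beta\ge384L/Q$ we get $r\le Q\le\epsilon j$ and $2L\le\epsilon\sigma j$. By \eqref{eq:gamma},
\[
 F(i+1)-F(i)\le\tfrac32\sigma-48L/r\le0\qquad(J\le i<J+r).
\]
Hence $\Phi$ is constant on $[J,J+r]$, and \eqref{eq:altB} holds.

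Suppose now that $\sigma r\ge32L$. Write $\Phi(j)=F(i)$ with $i\le j$, and put $x=\max\{i-J,0\}\le r$. Note that $\fs\ge\Phi(J)+\Phi(r)-\Phi(j)$. If $x\le r/2$, then
\[
 \fs\ge\Phi(r)-\Phi(x)\ge\sigma r-\tfrac32\sigma x\ge8L .
\]
If $x>r/2$, then $\fs\ge F(J)+F(x)-F(J+x)\ge24L$. Here we use the second case of \eqref{eq:g} when $r>Q$, and the first case with \eqref{eq:gamma} when $r\le Q$. In both situations $e^{\sigma+\beta-\fs}\le\rho^{-3/2}d^4\le d$, which is \eqref{eq:altA}.\qed

\subsection{The exact normal form}\label{subsec:nf}
Let $W_1(m)$ and $W_2(n)$ be the weights associated with $(\alpha,M_0)$ and $(1/\alpha,N_0)$. The small number $\epsilon$ depends only on $\alpha,M_0,N_0$ and is fixed in Lemma~\ref{lem:energy}. Let $\beta$ be the larger of the two exponents. The convergents of $1/\alpha$ are the reciprocals of those of $\alpha$, so $\beta\le C(1+\cB(\delta))$. We also take $\rho_0\le\alpha^2$.

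By exchanging the variables, we may assume that strips are bounded in $m$. Let $X$ be the space with norm $\|b\|=\|wWb\|_{\ell^2}$, where
\[
 \begin{aligned}
 W(k)&=\max\{W_1(m),W_2(n)\},& w(k)&=\langle k\rangle^2&&\text{for rectangles},\\
 W(k)&=W_1(m),& w(k)&=(1+|m|)^s(1+|n|)^s&&\text{for strips}.
 \end{aligned}
\]
In both cases the $\ell^2$ space with weight $w$ is a convolution algebra. Put
\[
 Y_1(b)_k=\sum_{k_1-k_2+k_3=k,\ |\Omega|<\rho}b_{k_1}\overline{b_{k_2}}b_{k_3}.
\]
Every term of this sum satisfies $W(k)\le W(k_1)W(k_2)W(k_3)$. In each coordinate this is immediate if the output layer does not exceed all the input layers, and it follows from Proposition~\ref{prop:weight}(c) otherwise. Hence $Y_1$ is a bounded cubic map on $X$, uniformly in $\rho$ and $\delta$.

\begin{proposition}[Convergent normal form]\label{prop:nf}
For each $R_1$ there is $C$ such that the following holds with $A=Ce^\beta$, provided $A\delta/\rho\le1/2$. On the ball of radius $R_1$ in $X$ there are smooth maps $\Psi$ and $\mathcal E$ with
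\[
 \|\Psi-\mathrm{id}\|_{C^1}\le A\delta/\rho,\qquad\|\mathcal E\|_{C^1}\le A^2\delta^2/\rho,
\]
such that $u=\Psi(b)$ solves \eqref{eq:nls} whenever
\begin{equation}\label{eq:nf}
 \partial_tb=-i\omega b-i\lambda\delta Y_1(b)+\mathcal E(b).
\end{equation}
\end{proposition}
\begin{proof}
A monomial vector field with output $k=\sum\epsilon_ik_i$ has phase $\Omega=\omega_k-\sum\epsilon_i\omega_{k_i}$. Let $\mathcal L$ multiply each monomial by its phase, and let $\Pi$ keep those with $|\Omega|<\rho$. With products taken in physical space, set $\Psi_0=\mathrm{id}$ and
\[
 N_p=\sum_{p_1+p_2+p_3=p-1}\Psi_{p_1}\overline{\Psi_{p_2}}\Psi_{p_3},\qquad
 \Psi_p=-\lambda\mathcal L^{-1}(1-\Pi)N_p,\qquad Y_p=\Pi N_p .
\]
Thus $\Psi_p$ is a sum over at most $7^p$ tree shapes with $p$ nodes. Each node carries the factor $-\lambda\Omega_v^{-1}\mathbf 1\{|\Omega_v|\ge\rho\}$, where $\Omega_v=\alpha a_v+a_v'$ and $a_v,a_v'$ are the defects in the two coordinates. For $Y_p$ the root factor is $\mathbf 1\{|\Omega_v|<\rho\}$ instead. These two factors are bounded by $\min\{\rho^{-1},|\Omega_v|^{-1}\}$ and by $\rho$ times this quantity, respectively. Moreover,
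\[
 |\Omega_v|\ge\dz{\alpha a_v},\qquad|\Omega_v|\ge\alpha\dz{a_v'/\alpha}.
\]
Apply Proposition~\ref{prop:weight}(b) in a coordinate that realizes $W(k)$, and use the algebra property. The multilinear norms on $X$ satisfy
\begin{equation}\label{eq:multi}
 \|\Psi_p\|\le(Ce^\beta/\rho)^p,\qquad\|Y_p\|\le\rho\,(Ce^\beta/\rho)^p,
\end{equation}
even when all coefficients are replaced by their absolute values. The first bound also holds for $N_p$.

Therefore $\Psi=\sum_{p\ge0}\delta^p\Psi_p$ and $Y=\sum_{p\ge1}\delta^{p-1}Y_p$ converge with their derivatives on the ball. We have $\Psi-\mathrm{id}=O(e^\beta\delta/\rho)$ and $Y-Y_1=O(e^{2\beta}\delta/\rho)$ in $C^2$. By construction,
\[
 \mathcal L\Psi+\lambda\delta|\Psi|^2\Psi=\lambda\delta Y,
 \qquad\mathcal L\Psi(b)=\omega\Psi(b)-iD\Psi(b)[-i\omega b].
\]
Hence $\Psi(b)$ solves \eqref{eq:nls} if $\partial_tb+i\omega b=D\Psi(b)^{-1}[-i\lambda\delta Y(b)]$. This is \eqref{eq:nf} with the stated remainder. The computation is justified in interaction variables: the absolute bounds for $\Psi$ and $\mathcal L\Psi$, with dominated convergence, show that $(t,c)\mapsto e^{it\omega}\Psi(e^{-it\omega}c)$ is $C^1$ with values in $X$.
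\end{proof}

\section{Transfer to the exact solution}\label{sec:transfer}
\subsection{A modified energy for rectangles}
Exact cubic resonances conserve the mass of each row and each column \cite[Lemma~4.1]{Xie}. We therefore use a sum of weights that each depend on one coordinate:
\[
 E(b)=\sum_k\bigl(V_1(m)+V_2(n)\bigr)|b_k|^2,
 \qquad V_i=(1+\sigma^{-1}\log W_i)^4W_i^2 .
\]
On $\Gamma_j$ we have $j\le\sigma^{-1}\log W\le3j/2$. Thus $E(b)\asymp\|b\|^2$, with constants depending only on $M_0,N_0$.

\begin{lemma}\label{lem:energy}
As long as a solution of \eqref{eq:nf} stays in the ball of radius $R_1$,
\[
 |E(b(t))-E(b(0))|\le C_{R_1}\bigl(\delta+A^2\delta^2|t|/\rho\bigr).
\]
\end{lemma}
\begin{proof}
For $k_4=k_1-k_2+k_3$ write $\mathbf b=b_{k_1}\overline{b_{k_2}}b_{k_3}\overline{b_{k_4}}$ and $\mathsf D=\mathsf D_1+\mathsf D_2$, where
\[
 \mathsf D_1=V_1(m_4)+V_1(m_2)-V_1(m_1)-V_1(m_3)
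\]
and $\mathsf D_2$ is defined likewise. Symmetrization gives
\begin{equation}\label{eq:dE}
 \frac{dE}{dt}=\frac{\lambda\delta}2\operatorname{Im}\sum_{|\Omega|<\rho}\mathsf D\,\mathbf b+O(A^2\delta^2/\rho).
\end{equation}
We claim that, when $|\Omega|<\rho$,
\begin{equation}\label{eq:D}
 |\mathsf D|\le C\max\{|\Omega|,\delta\}\,\max_i\langle k_i\rangle^4\prod_{i=1}^4W(k_i).
\end{equation}
We treat $\mathsf D_1$; the proof for $\mathsf D_2$ is the same with $1/\alpha$ in place of $\alpha$. If the defect $a$ in the first coordinate vanishes, then $\mathsf D_1=0$. Otherwise, by the symmetries of the quartet, we may assume that $j=j(m_4)$ is the largest layer. Proposition~\ref{prop:weight}(c) applies, with $d\le\max\{|\Omega|,\delta\}$. Since $|\mathsf D_1|\le C\langle k_4\rangle^4W_1(m_4)^2$, the alternative \eqref{eq:altA} gives \eqref{eq:D}. So assume \eqref{eq:altB}.

If $m_*$ is $m_1$ or $m_3$, the two large terms of $\mathsf D_1$ cancel. Then
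\[
 |\mathsf D_1|\le C\langle k_4\rangle^4\rho^{-3r}
 \le C\langle k_4\rangle^4\rho^{-(1-\epsilon)j}\le C\langle k_4\rangle^4d\,W(k_4).
\]
If $m_*=m_2$, we use the other coordinate. We have $|m_4|\ge j\ge1/\epsilon$ and $|m_1|+|m_3|\le2M_0\epsilon j$. For small $\epsilon$, the inequality $|\Omega|<1$ therefore forces $n_1^2+n_3^2\ge\alpha j^2/2$. After decreasing $\epsilon$ again, one of $n_1,n_3$ has layer at least $\epsilon j$. Hence $W(k_1)W(k_3)\ge\rho^{-\epsilon j}\ge1/d$, while $W_1(m_4)^2\le W(k_2)W(k_4)$. This proves \eqref{eq:D}.

The two largest frequencies of a quartet are comparable, and $\|Wb\|_{\ell^1}\le C\|b\|$. Thus a quadrilinear form whose multiplier is at most $\max_i\langle k_i\rangle^4\prod_iW(k_i)$ is bounded on $X$. By \eqref{eq:D}, the terms of \eqref{eq:dE} with $|\Omega|<\delta$ contribute $O(\delta^2)$. Also
\[
 \mathcal Q(b)=\frac\lambda2\operatorname{Re}\sum_{\delta\le|\Omega|<\rho}\frac{\mathsf D}{\Omega}\,\mathbf b
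\]
is a uniformly bounded quartic form. The linear flow gives $\partial_t\mathbf b=i\Omega\mathbf b$, so its contribution to $\delta\,d\mathcal Q/dt$ cancels the remaining terms of the sum in \eqref{eq:dE}. The nonlinear terms contribute $O(\delta^2+A^2\delta^3/\rho)$. Hence $\frac d{dt}(E+\delta\mathcal Q)=O(A^2\delta^2/\rho)$, and the lemma follows.
\end{proof}

\subsection{Proof of the main theorem}
Fix the final time $t$. We first choose $R_1$ large in terms of $R$ and the fixed parameters. We then take
\[
 \rho=K_0A^2(\eta+\delta+\delta^2|t|)
\]
with $K_0$ large. If the constant in the definition of $\varrho$ is large enough, the condition $\varrho\le1$ implies $\delta\le\rho\le\min\{\rho_0,e^{-2\beta}\}$. By \eqref{eq:data} and Proposition~\ref{prop:weight}(a),
\[
 \|P_{B_0}u_0\|\le CR,\qquad\|u_0-P_{B_0}u_0\|\le CR/K_0 .
\]
The contraction principle gives $b(0)$ with $\Psi(b(0))=u_0$ and $\|b(0)-u_0\|\le1/K_0$.

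It suffices to show that the solution of \eqref{eq:nf} stays in the ball of radius $R_1/2$ up to time $t$. Indeed, $u=\Psi(b)$ then satisfies $\|u(t)\|\le R_1$. Since $W\ge\rho^{-j}$ and $\langle k\rangle^s\le C2^jw(k)$ on $\Gamma_j$, we get $\|P_{B_{j-1}^c}u(t)\|_{H^s}\le CR_1(2\rho)^j\le\varrho^j$.

\smallskip\noindent\emph{Part \textup{(i)}.}
While $b$ is in the ball of radius $R_1$, Lemma~\ref{lem:energy} gives $\|b\|^2\le C(1+R)^2+C_{R_1}/K_0$. The right side is less than $R_1^2/4$ by the choice of $R_1$ and $K_0$. A continuity argument completes the proof.

\smallskip\noindent\emph{Part \textup{(ii)}.}
Let $Z$ be the cubic sum restricted to $\Omega=0$, and solve $\partial_tz=-i\omega z-i\lambda\delta Z(z)$ with $z(0)=P_{B_0}u_0$. By \eqref{eq:phase} and the symmetrization in \eqref{eq:dE}, each row mass and column mass of $z$ is constant. Hence $z$ is global, is supported in $B_0$, and satisfies $\|z\|\le CR$. Inputs in $B_0$ have bounded defect in the first coordinate, so $Y_1(z)=Z(z)$ if $\rho_0$ is small. Since $Y_1$ is uniformly Lipschitz on the ball, Gronwall's inequality gives $\|b-z\|\le C_{R_1}e^{C_{R_1}T}/K_0$. This is at most one if $K_0$ is large in terms of $T$.

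\smallskip\noindent\emph{Part \textup{(iii)}.}
On this time interval, (i) holds with $\varrho\le\delta^{\vartheta/2}$ for small $\delta$, in every Sobolev space. Hence there is a fixed $N'\ge N$ such that the part of $u$ outside $B_{N'}$ is $O(\delta^{N+2})$. Thus $P_{B_{N'}}u$ solves the Galerkin system on $B_{N'}$ with a forcing term $O(\delta^{N+2})$.

Repeat Section~\ref{subsec:nf} for this finite system, with $W_i=\rho^{-\min\{j,N\}}$ and with a fixed small threshold $\kappa_0$ in the definition of $\Pi$. A tree with $p$ nodes satisfies $W_1(m)\le\rho^{-p}\prod W_1(m_i)$. The factor improves to $\rho^{1-p}$ unless its monomial is tight with $j(m)\le N$. In that case $0<|a|\le C_N$, so $|\Omega|\ge\kappa_0$ if $\kappa_0$ is small. The same applies to $W_2$. Therefore \eqref{eq:multi} holds with $\beta=0$ and a constant depending on $N'$.

For small $\kappa_0$, the map $Y_1$ contains only exact resonances, so it conserves $\sum(W_1^2+W_2^2)|b_k|^2$. The forcing adds $O(\delta^2)$ to $\mathcal E$. The argument for (i) now applies with $\rho=C(\delta+\delta^2|t|)$.\qed

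\section{Scope of the result}\label{sec:scope}
\subsection{The ratio and the time scale are optimal}
\begin{theorem}\label{thm:time}
Assume \eqref{eq:B}. There are a rectangle $B_0$, a datum $u_0$ with spectrum in $B_0$, and $c>0$, all independent of $\delta$ and $\lambda$, such that for small $\delta$
\[
 \sup_{0\le t'\le t}\|P_{\Gamma_1}u(t')\|_{L^2}\ge c(\delta+\delta^2t)
 \qquad(1\le t\le c\delta^{-2}).
\]
For each $j\ge1$ there is $c_j>0$ such that $\sup_{0\le t\le1}\|P_{\Gamma_j}u(t)\|_{L^2}\ge c_j\delta^j$ for $\delta\le c_j$.
\end{theorem}
Thus the layer exponents of \cite{Xie} are sharp, and a hierarchy with ratio $O(\delta)$ cannot last longer than $O(\delta^{-1})$. By time $c\delta^{-2}$, a fixed fraction of the mass can leave $B_0$. We do not claim that \eqref{eq:intro} is attained in each deeper layer when $t\gg\delta^{-1}$. We also make no claim for strips beyond the time scale $\delta^{-1}$.

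\subsection{An arithmetic condition is necessary}
\begin{theorem}\label{thm:arith}
Fix $s>1/2$ and $M_0=1$. Suppose there is $C_0\ge1$ such that, for all small $\delta$ and all trigonometric polynomials satisfying \eqref{eq:data} with $R=1$ and $\eta=\delta$,
\[
 \|P_{\Gamma_j}u(t)\|_{L^2}\le(C_0\delta)^j\qquad(j\ge1,\ 0\le t\le\delta^{-1}).
\]
If the $B_j$ are strips bounded in $m$, then $\log q_{\nu+1}=O(q_\nu^{1/3}\log q_\nu)$. If they are rectangles with $N_0\ge4\alpha+4$, then $\log q_{\nu+1}=O(q_\nu)$.
\end{theorem}
Hence the factor $e^{C\cB(\delta)}$ cannot be removed from (i) or (ii) for all irrational $\alpha$. For strips, a uniform constant exists if $\log q_{\nu+1}=O(q_\nu^\gamma)$ with $\gamma<1/3$. It does not exist if $\log q_{\nu+1}\ge q_\nu^\gamma$ infinitely often with $\gamma>1/3$. We have not determined the exact condition at the exponent $1/3$, or the critical exponent for rectangles.

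\appendix
\section{Leakage at the quintic rate}\label{app:time}
We prove Theorem~\ref{thm:time} with solutions that are even in $x$ and in $y$. Write $u=\sum_{m,n\ge0}z_{mn}\phi_m(x)\phi_n(y)$, where $\phi_0=1$ and $\phi_m(x)=\sqrt2\cos mx$. For a large fixed integer $h$, let
\begin{gather*}
 k_1=(h^2+h,2),\quad k_2=(-1,-1),\quad k_3=(h^2-1,3),\\
 k_4=(0,0),\quad k_5=(h^2+2h,0),\qquad\ell=(2,1,-1,-1,-1).
\end{gather*}
Then $\sum\ell_i=0$, $\sum\ell_ik_i=0$ and $\sum\ell_im_i^2=\sum\ell_in_i^2=0$. Indices of cosine coefficients are read in absolute value. Let $z_i$ be the coefficient at $k_i$, let $I_i=|z_i|^2$, and let $w$ collect all other coefficients, with $\ell^2$ norm $|w|$. The datum $u_0$ has $w=0$, $z_i\ge0$ and
\begin{equation}\label{eq:I0}
 (I_1,\dots,I_5)=(10^{-2},\,10^{-4},\,4.0201,\,1,\,0).
\end{equation}
Take $M_0=h^2+h$ and $N_0=3$. Then $u_0$ has spectrum in $B_0$, and $k_5\in\Gamma_1$.

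\smallskip\noindent\emph{Short times.}
On $[0,1]$ the Picard series $u=\sum\delta^ju^{(j)}$ converges for small $\delta$. The spectrum of $u^{(j)}$ lies in $B_j$, and $u^{(j)}(t)=(-i\lambda t)^ju_0^{2j+1}/j!+O(t^{j+1})$. The function $u_0^{2j+1}$ has a nonzero component at $m=(2j+1)M_0$. This proves the second assertion of the theorem. For the first, it now suffices to show that $\|P_{\Gamma_1}u(t)\|_{L^2}\ge c'\delta^2t-C\delta$ for $0\le t\le c\delta^{-2}$.

\smallskip\noindent\emph{Birkhoff normal form.}
By Theorem~\ref{thm:main}(i), on this interval we may truncate to $|k|\le C\log(1/\delta)$, at the cost of a forcing term $O(\delta^{10})$. Conditions \eqref{eq:B} and \eqref{eq:cf} give $\dz{\alpha a}\ge e^{-C|a|^{1/3}}$ for $a\ne0$. Thus the dimension of the truncated system and the reciprocals of its nonzero phases of order at most eight are $\delta^{-o(1)}$. Three Lie transforms bring its Hamiltonian $\sum\omega_k|z_k|^2+\frac{\lambda\delta}2\int|u|^4$ to the form
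\[
 \sum\omega_k|z_k|^2+\lambda\delta Z_4+\delta^2Z_6+\delta^3Z_8,
\]
with an error $O(\delta^{4-o(1)})$ in the vector field on bounded sets of $\ell^2$. We keep the letters $z,w,I$ for the new variables.

The $Z_{2p}$ are resonant polynomials with coefficients of size $\delta^{-o(1)}$. Their monomials obey $\sum\pm m=\sum\pm n=0$ for some choice of signs. For small $\delta$, the coefficients whose indices lie in a fixed bounded set do not depend on $\delta$. The same holds for the generating polynomials. Hence the transformation and its inverse differ from the identity by $O(\delta+\delta^{1-o(1)}|w|)$.

In one variable, the resonant part of $\int\phi_a\phi_b\phi_c\phi_d$ is
\[
 \mathbf 1_{a=b,\,c=d}+\mathbf 1_{a=d,\,b=c}-\nu_a\mathbf 1_{a=b=c=d},
 \qquad\nu_0=1,\quad\nu_a=\tfrac12\ \ (a>0).
\]
Regard $z$ as a matrix with row masses $R_m$ and column masses $C_n$. Then
\begin{equation}\label{eq:Z4}
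 \frac{\partial Z_4}{\partial\bar z_{mn}}
 =2(zz^*z)_{mn}+\bigl(2\|z\|_{\ell^2}^2-2\nu_mR_m-2\nu_nC_n+\nu_m\nu_n|z_{mn}|^2\bigr)z_{mn}.
\end{equation}
This field is bounded on $\ell^2$ independently of the truncation. At $w=0$ its only components are $\varpi_iz_i$, where
\[
 \varpi_i=2\textstyle\sum_lI_l+\mu_iI_i,\qquad\mu=(\tfrac14,\tfrac14,\tfrac14,-1,-\tfrac12).
\]
The modes and the actions were chosen so that
\begin{equation}\label{eq:null}
 \sum\mu_i\ell_i^2=0,\qquad\sum\ell_i\varpi_i=0\ \text{ at \eqref{eq:I0}}.
\end{equation}

\begin{lemma}\label{lem:Z6}
For large $h$, the polynomial $Z_6$ has no term linear in $w$. At $w=0$ it equals a polynomial in $I$ plus $2\gamma\operatorname{Re}(z_1^2z_2\bar z_3\bar z_4\bar z_5)$, with $\gamma\ne0$.
\end{lemma}
\begin{proof}
Consider a resonant sextic monomial with a conjugated factor of index $(m,n)$, whose other five indices are among the $k_i$. Their signed multiplicities $e\in\Z^5$ satisfy
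\[
 \sum e_i=1,\qquad\sum|e_i|\le5,\qquad m^2=\sum e_im_i^2,\qquad n^2=\sum e_in_i^2 .
\]
Since $m_4=0$ and $m_5=2m_1+m_2-m_3$, we also have $m=v_1m_1+v_2m_2+v_3m_3$ with bounded integers $v_i$. There are finitely many pairs $(e,v)$. So for large $h$ the equation for $m^2$ is a polynomial identity in $h$.

Now $m_1,m_2,m_3$ form a basis of the polynomials in $h$ of degree at most two. Up to a factor, their only quadratic relation is therefore $\sum\ell_im_i^2=0$. Hence some $e'=e+\tau\ell$ satisfies $m^2=\sum e_i'm_i^2$ identically in $m_1,m_2,m_3$. The mixed terms give
\[
 v_1v_2=2e_5',\qquad v_1v_3=-2e_5',\qquad v_2v_3=-e_5'.
\]
Thus $\tau\in\Z$, and either $v=v_2(2,1,-1)$ or $v$ has at most one nonzero entry. It follows that $m=gm_i$ for some $g\in\Z$ and $i\ne4$, and that $e'=g^2\mathbf e_i+(1-g^2)\mathbf e_4$, where the $\mathbf e_i$ are the unit vectors. If $|g|\ge2$, then $\sum|e_l|\ge7$ for $|\tau|\le1$, and $\sum|e_l|\ge6$ for $|\tau|\ge2$. Both are impossible. So $e\in\mathbf e_i+\Z\ell$ for some $i\le5$, and $(m,n)$ is the index of $z_i$. This proves everything except $\gamma\ne0$.

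Only global reflections of the coordinates preserve $\sum\ell_ik_i=0$. Also, $Z_6$ is the resonant part of half the Poisson bracket of the nonresonant quartic term with its generator. Each contraction in this bracket contributes the reciprocal of a cubic phase. With $k\cdot k'=\alpha mm'+nn'$, formula \eqref{eq:phase} shows that $\gamma$ is a nonzero multiple of
\begin{align*}
 \sum_{i=3}^5&\Bigl(\frac1{(k_1-k_i)\cdot(k_1-k_i)}+\frac2{(k_1-k_i)\cdot(k_2-k_i)}\Bigr)\\
 &=\frac1{\alpha(h+1)^2+1}-\frac2{\alpha h^2(h+1)-4}+\frac1{\alpha h^2(h+1)^2+4}\\
 &\quad-\frac2{\alpha h(h+1)+2}+\frac1{\alpha h^2+4}+\frac2{\alpha h(h+1)^2-2}.
\end{align*}
Without the additive constants in the denominators, the six terms sum to zero. With them, the sum is $(-1+4-4)\alpha^{-2}h^{-4}+O(h^{-5})$, which is nonzero for large $h$.
\end{proof}

\noindent\emph{Control of the other modes.}
Initially $|w|=O(\delta)$. Assume $|w|\le C_1\delta$ on an initial subinterval of $[0,c\delta^{-2}]$. We choose $C_1$ first and then $c$. The $O$ constants below may depend on $C_1$. We have
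\begin{equation}\label{eq:zi}
 i\dot z_i=(\omega_{k_i}+\lambda\delta\varpi_i)z_i+\delta^2\partial_{\bar z_i}Z_6|_{w=0}+O(\delta^3).
\end{equation}
Put $\theta_i=\int_0^t(\omega_{k_i}+\lambda\delta\varpi_i)$ and $\zeta_i=e^{i\theta_i}z_i$. Then $\dot\zeta=O(\delta^2)$, so $\zeta$ stays within $O(c+\delta)$ of the point $\zeta^0$ given by \eqref{eq:I0}.

Linearize \eqref{eq:Z4} in $w$. Outside the grid $\{|m_i|\}\times\{|n_j|\}$, the linearization is Hermitian and decoupled from the grid. The fifteen components of $w$ on the grid split into the blocks
\[
 (w_{m_in_j},\overline{w_{m_jn_i}})\quad(i<j\le3),\qquad
 (w_{0n_j},w_{m_5n_j},\overline{w_{m_j0}})\quad(j\le3).
\]
In each block, multiply the last variable by $e^{-i\theta}$, with $\theta$ real and chosen to remove its diagonal term. Multiply each other variable $w_{m_ln_j}$ by $e^{i(\theta_l+\theta_j-\theta)}$. The resulting vector $\xi$ has linearized equation $i\dot\xi=\lambda\delta\mathsf M(\zeta)\xi$, where $\mathsf M$ is, respectively,
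\[
 \begin{pmatrix}\frac74(I_i+I_j)&2\zeta_i\zeta_j\\-2\overline{\zeta_i\zeta_j}&0\end{pmatrix},
 \qquad
 \begin{pmatrix}I_4+\frac74I_j&2\zeta_4\bar\zeta_5&2\zeta_4\zeta_j\\
 2\zeta_5\bar\zeta_4&\frac32I_5+\frac74I_j&2\zeta_5\zeta_j\\
 -2\overline{\zeta_4\zeta_j}&-2\overline{\zeta_5\zeta_j}&0\end{pmatrix}.
\]
These matrices have real characteristic polynomials. At $\zeta^0$ we have
\[
 \tfrac74(I_i+I_j)>4\sqrt{I_iI_j},\qquad I_4+\tfrac74I_j>4\sqrt{I_4I_j}.
\]
The second inequality holds because $\sqrt{I_j/I_4}\notin[2/7,2]$. Since $\zeta_5^0=0$, the larger matrix has the eigenvalue $\frac74I_j$ and the two roots of $x^2-(I_4+\frac74I_j)x+4I_4I_j$. This quadratic equals $\frac94I_4I_j\ne0$ at $x=\frac74I_j$. Thus each matrix has simple real eigenvalues at $\zeta^0$, and hence nearby. Choose smooth matrices $\mathsf S(\zeta)$ that make $\mathsf S\mathsf M\mathsf S^{-1}$ diagonal, and put
\[
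 \mathcal F=\sum_{k\text{ off the grid}}|w_k|^2+\sum_{\text{blocks}}|\mathsf S(\zeta)\xi|^2 .
\]
Then $\mathcal F\asymp|w|^2$, with constants independent of $C_1$.

We claim that $\dot{\mathcal F}=O(\delta^4)$. The linearized cubic flow contributes nothing, and the variation of $\mathsf S$ contributes $O(\delta^2|w|^2)$. The rest of $Z_4$ contributes $O(\delta|w|^3)$. Consider next a monomial of $Z_6$ that is quadratic in $w$ and has an index outside a large fixed set. By momentum, both $w$ factors are off the grid. By resonance, exactly one of them is conjugated. Such terms conserve the first sum in $\mathcal F$ and do not act on the blocks. The finitely many other quadratic terms of $Z_6$ contribute $O(\delta^2|w|^2)$. The finitely many terms of $Z_8$ that are linear in $w$ contribute $O(\delta^3|w|)$. All remaining terms contribute $O(\delta^{5-o(1)})$. This proves the claim. Hence $\mathcal F(t)\le\mathcal F(0)+O(c\delta^2)$, which closes the bootstrap on $[0,c\delta^{-2}]$.

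\smallskip\noindent\emph{Growth of the fifth mode.}
By \eqref{eq:zi} and Lemma~\ref{lem:Z6}, $\dot I$ is a multiple of $\ell$ up to $O(\delta^3)$. So \eqref{eq:null} gives $\sum\ell_i\varpi_i=O(\delta)$ on the whole interval, and $\sum\ell_i\theta_i=O(c)$. Therefore
\[
 i\dot\zeta_5=\delta^2\bigl(\gamma(\zeta^0_1)^2\zeta^0_2\zeta^0_3\zeta^0_4+O(c+\delta)\bigr).
\]
For small $c$ we obtain $|z_5(t)|\ge c'\delta^2t-C\delta$. Returning to the original variables changes this by $O(\delta)$.\qed

\section{Chains of small divisors}\label{app:arith}
We prove Theorem~\ref{thm:arith}. Let $p/q$ be the convergent of $\alpha$ with $q=q_\nu$ large, and put $\varepsilon=|q\alpha-p|\le1/q_{\nu+1}$.

\smallskip\noindent\emph{A consequence of the assumed estimate.}
Take $2N+1$ labelled modes $k_l$, called leaves, with signs $\epsilon_l$ of sum one. Suppose that each $\epsilon_lm_l=2j_l+1$ is positive and odd, and that $k_l\in\Gamma_{j_l}$. Then $k=\sum\epsilon_lk_l$ lies in $\Gamma_j$, where $j=N+\sum j_l$. We consider partitions $\cP$ of the leaves in which each block $B$ has total sign $\epsilon_B=\pm1$. Put
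\[
 k_B=\epsilon_B\sum_{l\in B}\epsilon_lk_l,\qquad
 \Theta(\cP)=\omega_k-\sum_{B\in\cP}\epsilon_B\omega_{k_B}.
\]
If $\cP$ has more than one block, its monomial in the first coordinate is tight, so $\Theta(\cP)\ne0$. A \emph{history} $\cP_0,\dots,\cP_N$ leads from the singletons to one block by merging three blocks at each step. Its sign is the product of the signs of the blocks it creates. We claim that
\begin{equation}\label{eq:S}
 \mathfrak S:=\sum_{\text{histories}}\frac{\text{sign}}{\Theta(\cP_0)\cdots\Theta(\cP_{N-1})}
 \quad\text{satisfies}\quad|\mathfrak S|\le C_0^j\Lambda^{2N+1},
\end{equation}
where $\Lambda=\sum_l\langle k_l\rangle^s$.

To see this, give the leaf $k_l$ the initial amplitude $\Lambda^{-1}\delta^{j_l}e^{i\varphi_l}$. At a fixed time $t$, take the coefficient of $e^{i\sum\epsilon_l\varphi_l}$ in $e^{i\omega_kt}u_k(t)$. By Duhamel's formula it equals $\Lambda^{-2N-1}\delta^jc(t)+O(\delta^{j+1})$, where
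\[
 c(t)=(-2i\lambda)^N\sum_{\text{histories}}\text{sign}\cdot
 \int_{\tau_l\ge0,\ \sum\tau_l\le t}e^{i\sum_{l<N}\Theta(\cP_l)\tau_l}\,d\tau .
\]
Letting $\delta\to0$ gives $|c(t)|\le C_0^j\Lambda^{2N+1}$ for all $t\ge0$. As $\mu\downarrow0$, the mean $\mu\int_0^\infty e^{-\mu t}c(t)\,dt$ tends to $(2\lambda)^N\mathfrak S$. This proves \eqref{eq:S}.

For rectangles, use the leaves $(2q-1,-4p)$, $(-1,0)$, $(1,1)$ with signs $+,-,+$. Then $j=q$ and $|\mathfrak S|=1/(8\varepsilon)$, so $\log q_{\nu+1}=O(q)$.

For strips we build a chain of $r\asymp q^{1/3}$ quintic near resonances. There will be one initial leaf of sign $+$, and $r$ groups of four leaves with signs $+,+,-,-$. The \emph{checkpoint} $\cC_i$, $0\le i\le r$, is the partition whose main block consists of the initial leaf and the first $i$ groups, all other blocks being singletons.

\smallskip\noindent\emph{The first coordinates.}
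Fix a small absolute constant $\theta>0$ and define $T_0$ by $q=\theta T_0^3$. Suppose the main block has odd frequency $m\in[\theta T_0^2,2\theta T_0^2]$. For integers $T,e,f$ with $T$ even, $e\equiv f\pmod2$ and $|e|+|f|<T-1$, give the next group the frequencies
\[
 T-1+e-f,\quad T+1+e+f,\quad-(T-1-e+f),\quad-(T+1-e-f).
\]
They are odd and have the required signs. The new main frequency is $m+4T$, and the defect of this quintic step is $8(T(m+2T-e)-f)$. We show that the defect can be made equal to $8q$.

Let $T_*\in[T_0/3,T_0]$ solve $T_*(m+2T_*)=q$, and let $T_1$ be an even integer nearest to it. For small $\theta$ there is an even $h\le\theta^{-1/2}$ with $2qh^2/T_*^3\in[0.45,0.55]$. The second difference of $q/T$ at $T_1-h,T_1,T_1+h$ is $2qh^2/T_*^3+o(1)$. So one of these three values of $T$ has $\dz{q/T}\ge1/10$. Let $m+2T-e$ be one of the two integers adjacent to $q/T$, and put $f=T(m+2T-e)-q$. Both choices give $|f|\le0.9T$ and $f\equiv q\pmod2$, and one of them gives $e\equiv f$. Finally, $|e|\le1+|m+2T-q/T|\le C\sqrt\theta\,T<T/20$.

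Each step increases $m$ by at most $5T_0$. Starting from the least odd $m\ge\theta T_0^2$, we can therefore make $r=\lfloor\theta T_0/6\rfloor$ steps. Then $N=2r$ and $j\le Cr^2$.

\smallskip\noindent\emph{The second coordinates.}
At step $i$, let $n_1$ and $n_6$ be the old and new frequencies of the main block. Let $n_2,n_3$ and $n_4,n_5$ be those of the positive and negative leaves of the group. Thus $n_1+n_2+n_3=n_4+n_5+n_6$. The vectors
\[
 v_i=(U,V,U',V')=(n_1-n_4,\ n_2-n_4,\ n_5-n_3,\ n_6-n_3),
\]
together with the frequency of the initial leaf, are integer coordinates for the frequencies of all leaves. The defect of step $i$ is $2\det v_i$, where $\det v_i=UV-U'V'$. We impose $\det v_i=-4p$ for all $i$, so that
\begin{equation}\label{eq:check}
 |\Theta(\cC_i)|=8(r-i)\varepsilon .
\end{equation}
Let $\Theta_0$ denote $\Theta$ with $\alpha$ replaced by $p/q$. Let $\mathcal V$ be the complex variety $\{\det v_i=-4p,\ 1\le i\le r\}$.

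We claim that $\Theta_0(\cP)$ is nonconstant on $\mathcal V$ unless $\cP$ is a checkpoint. Its variable part is the quadratic form $(\sum\epsilon_Bn_B)^2-\sum\epsilon_Bn_B^2$. The radical of this form is the subspace where all $n_B$ are equal; in particular the form depends only on the $v_i$. Suppose it is constant on $\mathcal V$. The symmetries $v_i\mapsto-v_i$ and homogeneity show that it equals $\sum_{i\in\mathcal I}c_i\det v_i$, for some set $\mathcal I$ and nonzero $c_i$. Compare the two descriptions of the radical. We find that $\cP$ has $4|\mathcal I|+1$ blocks, and that the entries of $v_i$, $i\in\mathcal I$, are linear combinations of the $n_B$.

As a linear form in the leaves, such a combination is supported on a union of blocks. Blocks have odd size, so the entries $V$ and $U'$ show that all leaves of the groups in $\mathcal I$ are singletons. The other leaves form a single block. If $\mathcal I$ is empty, then $\cP=\cC_r$. Otherwise the entry $U$ for $i=\min\mathcal I$ shows that $\cP=\cC_{i-1}$. This proves the claim.

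For $i<i'$, consider the merging sequences from $\cC_i$ to $\cC_{i'}$ that meet no other checkpoint. Let $\fc_{i,i'}$ be the sum, over these sequences, of the sign divided by the product of $\Theta$ over the intermediate partitions. We claim that $\fc_{i-1,i}$, computed with $\Theta_0$, is not identically zero on $\mathcal V$. It has nine terms. Up to sign, their denominators are
\[
 2(n_a-n_c)(n_b-n_c)+\text{constant},\qquad1\le a<b\le3<c\le6 .
\]
The one with $(a,b,c)=(1,2,4)$ vanishes on a set $\{UV=d,\ U'V'=d'\}$. Here $dd'\ne0$, because both cubic mergers are tight in the first coordinate. A quadratic form that is constant on this set is a combination of $UV$ and $U'V'$. If it is also a product of two linear forms, it is a multiple of one of these. The nine differences $n_a-n_c$ are pairwise non-proportional, so this excludes the other eight denominators. Hence $\fc_{i-1,i}$ has a pole, which proves the claim.

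The formula
\[
 \begin{pmatrix}U&U'\\V'&V\end{pmatrix}
 =\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}
 \begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\0&-4p\end{pmatrix}
\]
parametrizes a dense subset of each factor of $\mathcal V$. Multiply together the $\Theta_0(\cP)$ for all non-checkpoints and the numerators of the $\fc_{i-1,i}$. The result is a nonzero polynomial of degree at most $r^{Cr}$ in the $3r$ parameters. It is therefore nonzero at some integer point with entries at most $r^{Cr}$. Fix this point, and give the initial leaf the second coordinate zero. All frequencies are then at most $H=r^{C'r}$.

\smallskip\noindent\emph{Conclusion.}
The nonzero rational numbers just obtained have denominators at most $H^C$. Let $C_1$ be a large constant. If $\varepsilon\ge H^{-C_1}$, then $\log q_{\nu+1}=O(r\log r)$, as required. Otherwise, replacing $p/q$ by $\alpha$ is a negligible perturbation of these numbers. We obtain $|\Theta(\cP)|\ge1/(2q)$ for every non-checkpoint. Since each merger has at most $(4r+1)^3$ choices,
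\[
 |\fc_{i-1,i}|\ge H^{-C},\qquad|\fc_{i,i'}|\le H^{C(i'-i)},
\]
with $C$ independent of $C_1$. Sorting the histories by the checkpoints they visit gives
\[
 \mathfrak S=\sum_{0=i_0<\dots<i_d=r}\ \prod_{l<d}\frac{\fc_{i_l,i_{l+1}}}{\Theta(\cC_{i_l})}.
\]
By \eqref{eq:check}, the term that visits every checkpoint has size at least $(H^C\varepsilon)^{-r}$. A term that omits $g$ checkpoints changes at most $2g$ of its steps, so its relative size is at most $(H^{C}\varepsilon)^g$, with a larger $C$. These relative sizes sum to at most $(1+H^C\varepsilon)^r-1\le1/2$ if $C_1$ is large. Now \eqref{eq:S} gives
\[
 \tfrac12(H^C\varepsilon)^{-r}\le C_0^{Cr^2}H^{Cr}.
\]
Hence $\log q_{\nu+1}\le\log(1/\varepsilon)=O(r\log r)=O(q^{1/3}\log q)$ in this case too.\qed

\begin{thebibliography}{99}
\bibitem{BC} J. Bernier and N. Camps, \emph{Long time stability for cubic nonlinear Schr\"odinger equations on non-rectangular flat tori}, arXiv:2402.04122.
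\bibitem{Bourgain} J. Bourgain, \emph{On growth of Sobolev norms in linear Schr\"odinger equations with smooth time dependent potential}, J. Anal. Math. 77 (1999), 315--348.
\bibitem{BS} M. Branton and P. Sargos, \emph{Points entiers au voisinage d'une courbe plane \`a tr\`es faible courbure}, Bull. Sci. Math. 118 (1994), 15--28.
\bibitem{Brjuno} A. D. Brjuno, \emph{Analytical form of differential equations}, Trans. Moscow Math. Soc. 25 (1971), 131--288.
\bibitem{CF} R. Carles and E. Faou, \emph{Energy cascades for NLS on the torus}, Discrete Contin. Dyn. Syst. 32 (2012), 2063--2077.
\bibitem{GHLW} L. Gauckler, E. Hairer, C. Lubich and D. Weiss, \emph{Metastable energy strata in weakly nonlinear wave equations}, Comm. Partial Differential Equations 37 (2012), 1391--1413.
\bibitem{GP} G. Gentile and M. Procesi, \emph{Periodic solutions for the Schr\"odinger equation with nonlocal smoothing nonlinearities in higher dimension}, arXiv:0704.2534.
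\bibitem{GG} F. Giuliani and M. Guardia, \emph{Sobolev norms explosion for the cubic NLS on irrational tori}, arXiv:2110.15845.
\bibitem{GT} B. Gr\'ebert and L. Thomann, \emph{Resonant dynamics for the quintic nonlinear Schr\"odinger equation}, arXiv:1111.6827.
\bibitem{HPSW} A. Hrabski, Y. Pan, G. Staffilani and B. Wilson, \emph{On a quasi-resonant nonlinear Schr\"odinger equation on irrational tori}, arXiv:2107.01459.
\bibitem{Nekh} N. N. Nekhoroshev, \emph{An exponential estimate of the time of stability of nearly-integrable Hamiltonian systems}, Russian Math. Surveys 32:6 (1977), 1--65.
\bibitem{RV} G. Rhin and C. Viola, \emph{On a permutation group related to $\zeta(2)$}, Acta Arith. 77 (1996), 23--56.
\bibitem{Siegel} C. L. Siegel, \emph{Iteration of analytic functions}, Ann. of Math. 43 (1942), 607--612.
\bibitem{SW} G. Staffilani and B. Wilson, \emph{Stability of the cubic nonlinear Schr\"odinger equation on an irrational torus}, SIAM J. Math. Anal. 52 (2020), 1318--1342.
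\bibitem{Xie} Y. Xie, \emph{Fourier energy strata for the cubic Schr\"odinger equation}, arXiv:2610.05165.
\end{thebibliography}
\end{document}
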